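\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathbf w}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cpt}{\operatorname{cap}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Highly Oscillating Thin Obstacles in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a thin obstacle problem in which the obstacle lies on the intersection of a plane curve $\Gamma$ with an $\e$-periodic array of holes. In dimension two the critical holes are so small that $\Gamma$ meets only about $\log(1/\e)$ of them, and this case has been beyond the reach of discrepancy estimates. We prove that the problem homogenizes, along a set of scales of density one, for every convex curve whose curvature is positive almost everywhere and for every $C^2$ curve whose flat points have zero capacity. The strange term is proportional to the width of the hole in the normal direction. The conclusion is false for almost every line, and the exceptional scales cannot be removed. The main step is a theorem on lattice points: for each such curve, almost every annulus of area at least $c\log R$ between dilates of size $R$ contains asymptotically as many lattice points as its area. No Diophantine condition is imposed.
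\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $\Omega\subset\R^2$ be a bounded domain. Let $\Gamma$ be a compact Lipschitz curve, with arc length $\sigma$ and unit normal $\nu$. The model hole is a compact set $T\subset B_1$, which is the closure of an open set with finitely many components. We fix $\lambda>0$ and put
\[
a_\e=\lambda\e^2\log\frac1\e,\qquad
\gamma_\e^k=\Gamma\cap(\e k+a_\e T),\qquad
\Gamma_\e=\bigcup_{k\in\Z^2}\gamma_\e^k .
\]
Let $f\in L^2(\Omega)$, and let $\psi\in H^1(\Omega)$ satisfy $\psi^+\in H_0^1(\Omega)$. We denote by $u_\e$ the minimizer of
\begin{equation}\label{problem}
J(v)=\int_\Omega\frac12|\nabla v|^2-fv\,dx
\end{equation}
among all $v\in H_0^1(\Omega)$ such that $v\ge0$ in $\Omega$ and, in the sense of traces, $v\ge\psi$ on $\Gamma_\e\cap\Omega$. The question is whether $u_\e$ approaches the solution of an effective problem as $\e\to0$.

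\subsection{Related Works}
Lee, Str\"omqvist and Yoo \cite{LSY} introduced this problem in $\R^n$. For $n\ge3$ and almost every hyperplane they obtained a strange term of Cioranescu--Murat type \cite{CM}, with a coefficient that they called the averaged capacity. They treated some curved surfaces for $n\ge5$, and they explained why discrepancy estimates give nothing for $n=2$. Related results for hyperplanes are in \cite{KoS,KS1}. Karakhanyan and Str\"omqvist \cite{KS2} treated uniformly convex $C^2$ surfaces and the $p$-Laplacian for $p<1+n/4$. In the plane this means $p<3/2$.

With $R=1/\e$, the planar problem asks for the number of lattice points in an annulus of radius $R$ and area of order $\log R$. Such questions have been studied for the circle and the hyperbola through the arithmetic of their counting functions \cite{Ju,Ma}. They have also been studied for generic lattices \cite{Wi}, random centres \cite{CGG} and random curves \cite{Si}. For mean square discrepancy bounds for a fixed convex curve, see \cite{ISS}.

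For a fixed curve $\{H=1\}$, with $H$ homogeneous of degree one, the variance of the count is governed by rational points near the projective surface $H(k_1)=H(k_2)$. The closest general result that we know is that of Huang \cite{Hu}. It applies to $C^6$ surfaces and has the error term $R^2\exp(c\sqrt{\log R})$, whereas our main term is only $R^2\log R$. Smith \cite{Sm} used Ratner's theorems to obtain sharp lower bounds at even finer scales, for $C^4$ hypersurfaces away from rational quadrics. Here the difficulty lies in the upper bound. Eskin, Margulis and Mozes \cite{EMM1,EMM2} proved such upper bounds when $H^2$ is a quadratic form, and we borrow several of their ideas.

\subsection{Main Theorem}

\begin{definition}[Averaged capacity in the plane]
For a unit vector $\nu$ we set
\[
\cpt_\nu(T)=\pi\,|\{y\cdot\nu:y\in T\}| .
\]
For connected $T$ this is $\pi$ times the width of $T$ in the direction $\nu$.
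\end{definition}

\begin{definition}
A \emph{polar arc} is a set $\{r(\varphi)(\cos\varphi,\sin\varphi):\varphi_0\le\varphi\le\varphi_1\}$, where $r$ is positive and Lipschitz and $\varphi_1-\varphi_0\le\pi/2$. Its \emph{gauge} $H$ is the function on the cone over the arc that is homogeneous of degree one and equals $1$ on the arc. The arc is \emph{curved} if, at almost every point, $r$ has a second order Taylor expansion and the resulting curvature is not zero. It is \emph{regular} if $r\in C^2$ and the curvature vanishes nowhere.

The curve $\Gamma$ is \emph{admissible} if there is a compact set $\Sigma\subset\Gamma$ of zero capacity, containing the endpoints of $\Gamma$, such that $\Gamma$ coincides with a curved polar arc near each point of $\Gamma\setminus\Sigma$.
\end{definition}

\begin{example}
The boundary of a convex body is admissible if its curvature is positive almost everywhere. Here $\Sigma$ consists of the at most two points that have a supporting line through the origin.

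A $C^2$ curve is admissible if its points of zero curvature form a set of zero capacity. Here $\Sigma$ consists of the endpoints and the zeros of $x\cdot\nu$. A zero $x\ne0$ at which the curvature does not vanish is simple, so there are only countably many of these. In particular, every analytic curve other than a segment is admissible.
\end{example}

A measurable set $\mathcal S\subset(0,\infty)$ has \emph{density one} if $|\mathcal S\cap(0,R)|/R\to1$.

\begin{thm}\label{main}
Let $\Gamma$ be admissible. There is a set $\mathcal S$ of density one, independent of $f$ and $\psi$, such that $u_\e\weak u$ in $H_0^1(\Omega)$ as $\e\to0$ with $1/\e\in\mathcal S$. The limit $u$ is the unique minimizer of
\begin{equation}\label{limit}
J_\Gamma(v)=J(v)+\frac\lambda2\int_{\Gamma\cap\Omega}\cpt_{\nu(x)}(T)\,((\psi-v)^+)^2\,d\sigma
\end{equation}
over $v\in H_0^1(\Omega)$, $v\ge0$. Moreover $J(u_\e)\to J_\Gamma(u)$.
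\end{thm}

The theorem rests on a law of large numbers for lattice points.

\begin{thm}\label{lln}
Let $H$ be the gauge of a curved polar arc, and let $\mathcal A(t,h)=\{z:t<H(z)\le t+h\}$. If $c>0$ and $c\log R/R\le h\le1$, then
\[
\frac1R\int_R^{2R}\Big|\#\big(\Z^2\cap\mathcal A(t,h)\big)-|\mathcal A(t,h)|\Big|\,dt=o(Rh),\qquad R\to\infty .
\]
\end{thm}

By addition, the same holds for every convex curve around the origin whose curvature is positive almost everywhere. Our method also gives the sharp form of Huang's upper bound for the surfaces $H(k_1)=H(k_2)$, and it needs only two derivatives.

\begin{thm}\label{pairs}
Let $H$ be the gauge of a regular polar arc. For $1\le L\le R$,
\[
\#\{k_1,k_2\in\Z^2:H(k_i)\le R,\ |H(k_1)-H(k_2)|\le L/R\}\le CR^2(L+\log R).
\]
If every level set of every nonzero integral binary quadratic form meets the arc in a set of length zero, then $\log R$ may be replaced by $o(\log R)$.
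\end{thm}

\begin{remark}
The circle attains the order $R^2\log R$, because $\sum_{n\le X}r_2(n)^2\sim4X\log X$. Section \ref{sharp} shows that Theorem \ref{main} fails for almost every line, and that $\mathcal S$ cannot be omitted. We do not claim that $\log R$ is the least area for which Theorem \ref{lln} holds.
\end{remark}

\subsection{Outline of the paper}
The proof has two parts.
\begin{itemize}
\item \emph{Correctors.} In Section \ref{correctors} we determine the distribution of the holes that meet $\Gamma$, and we construct correctors and test measures. Section \ref{proof} contains the proof of Theorem \ref{main}.
\item \emph{Uniform distribution.} The Appendix is independent of the other sections. As in work on rational points near manifolds \cite{Be}, we encode the count in a family of lattices, here in $\R^4$. We estimate the height functions of \cite{EMM1} on this family, and we find that each dyadic scale adds a bounded amount to the variance. The amount tends to zero unless the lattices often contain nearly isotropic rational planes. As in \cite{EMM2}, several such planes determine a rational quadric. A linearization argument in the spirit of \cite{DM} then places part of $\Gamma$ on a rational conic. Two derivatives suffice because $H(k_1)-H(k_2)$ has no mixed terms. On conics we first discard integers with too many small prime factors, a device familiar from \cite{MRT}.
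\end{itemize}

\subsection{List of Notations}
\[
\begin{array}{ll}
t,\ \delta,\ \ell & t=1/\e,\quad \delta=a_\e/\e=\lambda\log t/t,\quad \ell=\log(1/a_\e)\sim2\log t.\\
X_\e & \{k\in\Z^2:\gamma_\e^k\ne\emptyset\}.\\
\mu[X] & \text{the measure with mass }2\pi/\ell\text{ at each point }\e k,\ k\in X.\\
\mu & \text{the measure }\lambda\cpt_\nu(T)\,\sigma\text{ on }\Gamma\cap\Omega.\\
G & \text{the Green function of }-\Delta\text{ in }\Omega.\\
\mathcal I(m) & \iint_{x\ne y}G(x,y)\,dm(x)\,dm(y).\\
\E & \text{the average over }t\in[R,2R].\\
e(y) & e^{2\pi iy}.
\end{array}
\]
Convergence in probability refers to $\E$ as $R\to\infty$. The norm of $H_0^1(\Omega)$ is $\|\nabla v\|_{L^2}$. Constants $c,C$ may depend on the fixed data.

\subsection{Heuristic arguments and computation of the critical rate}
The hole with index $k$ meets $\Gamma$ when $k\in t\Gamma-\delta T$. Above a unit length of $\Gamma$ this region has area about $t\delta\,|\{y\cdot\nu:y\in T\}|$. A typical intersection has capacity about $2\pi/\ell$, whatever its shape. So the capacity per unit length is of order $a_\e/(\e^2\ell)$, and our choice of $a_\e$ makes it tend to $\lambda\cpt_\nu(T)$. (The arXiv version of \cite{LSY} states the planar rate as $\e^3|\log\e|$. The count of intersections given there leads to $\e^2|\log\e|$.)

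Two things must be justified. First, the region has area of order $\log t$, and we must show that it contains the expected number of lattice points. Second, two holes at distance $\e^c$ have an interaction comparable to their self-energy, so we must show that such pairs are rare.

\section{Correctors}\label{correctors}

Fix a countable family $\mathcal F$ of nonnegative functions in $C_c(\Omega\setminus\Sigma)$. We choose it so that each nonnegative function in this space is a uniform limit of members of $\mathcal F$ whose supports lie in one compact subset of $\Omega\setminus\Sigma$. The next lemma uses Theorem \ref{lln} and Lemmas \ref{close} and \ref{lusin} of the Appendix.

\begin{lemma}\label{holes}
There are a set $\mathcal S$ of density one and subsets $X_\e'\subset X_\e$ such that, as $t\to\infty$ in $\mathcal S$:
\begin{enumerate}
\item[(a)] $\mu[X_\e]$ and $\mu[X_\e']$ converge vaguely to $\mu$ in $\Omega\setminus\Sigma$;
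\item[(b)] $\sigma(\gamma_\e^k)\ge a_\e/\ell$ for $k\in X_\e'$;
\item[(c)] $\limsup\mathcal I(\phi\mu[X'_\e])\le\mathcal I(\phi\mu)$ for $\phi\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix finitely many $\phi\in\mathcal F$. Cover the part of $\Gamma$ near their supports by finitely many nonoverlapping curved polar arcs. Let $\eta>0$ and apply Lemma \ref{lusin} to each arc.

\emph{Step 1.} Consider one arc, with gauge $H$, and let $\tilde\Gamma,\tilde H,E$ be as in Lemma \ref{lusin}. A given hole can meet the arc only when $t$ lies in an interval of length $C\log R/R$. This has probability at most $C\log R/R^2$. Hence the points $k$ that are not good carry an expected mass of at most $C\eta+o(1)$.

Put $x_k=k/\tilde H(k)$ and $s_k=(t-\tilde H(k))/\delta$. For $\Psi\in C_c(\tilde\Gamma\times\R)$ we have, in probability,
\begin{equation}\label{joint}
\frac1{t\delta}\sum_k\Psi(x_k,s_k)\to\int_{\tilde\Gamma}\int_\R\Psi(x,s)\,|x\cdot\nu|\,ds\,d\sigma .
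\end{equation}
Indeed, the part of $\mathcal A(t,h)$ over a subarc has area $(th+h^2/2)\int|x\cdot\nu|\,d\sigma$. Apply Theorem \ref{lln} on short subarcs, with $h=c\log R/R$, to boundedly many adjacent annuli, and then let $c\to0$.

For good $k$, uniformly in $|y|\le1$,
\[
H(k+\delta y)-t=\delta\big(\nabla\tilde H(x_k)\cdot y-s_k+o(1)\big),\qquad \nabla\tilde H=\frac{\nu}{x\cdot\nu}.
\]
The hole meets the arc exactly when the left side vanishes for some $y\in T$. In that case $(x_k,s_k)$ lies within $o(1)$ of the compact set $\{(x,s):s\in\nabla\tilde H(x)\cdot T\}$. Conversely, let $(x_k,s_k)$ lie in a fixed compact subset of the open set $\{s\in\nabla\tilde H(x)\cdot\operatorname{int}T\}$. Then the left side changes sign between opposite sides of a square of fixed size in $T$, and so $\sigma(\gamma_\e^k)\ge ca_\e$.

The sections of both sets have length $\cpt_\nu(T)/(\pi|x\cdot\nu|)$. Also $2\pi t\delta/\ell\to\pi\lambda$. Let $X_\e^\eta$ consist of the points $k$ that are good for one of the arcs and whose holes meet that arc in length at least $a_\e/\ell$. By \eqref{joint}, both $\int\phi\,d\mu[X_\e]$ and $\int\phi\,d\mu[X_\e^\eta]$ equal $\int\phi\,d\mu$, up to a term that tends to zero in probability and a term of expected size at most $C\eta+o(1)$. Since $\eta$ is arbitrary, $\int\phi\,d\mu[X_\e]\to\int\phi\,d\mu$ in probability. This holds for every $\phi\in\mathcal F$.

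\emph{Step 2.} Keep $\eta$ fixed. Split $G$ into a nonnegative continuous part and a nonnegative part supported in $|x-y|\le r$. Since $X_\e^\eta\subset X_\e$, the first part contributes at most $\mathcal I(\phi\mu)+o(1)$ to $\mathcal I(\phi\mu[X_\e^\eta])$, in probability.

The pieces of the sets $E$ on the various regular arcs are disjoint and compact. So, for small $r$, only pairs belonging to the same regular arc enter the second part. Its expectation is at most
\[
\frac{C\log R}{\ell^2R^2}\sum\log\frac{2R}{|k_1-k_2|},
\]
where $0<|k_1-k_2|\le2rR$ and $|\tilde H(k_1)-\tilde H(k_2)|\le C\log R/R$. By Lemma \ref{close} this is at most $C_\eta r^{1/5}+o(1)$. Letting $r\to0$, we find that $(\mathcal I(\phi\mu[X_\e^\eta])-\mathcal I(\phi\mu))^+\to0$ in probability.

\emph{Step 3.} Let $R$ run through the powers of two. For $R\le t<2R$ take $X'_\e=X_\e^\eta$, where the finite family exhausts $\mathcal F$ and $C\eta\to0$, both sufficiently slowly as $R\to\infty$. Then (a) and (c) are expressed by countably many measurable errors $f_j(t)\ge0$, each tending to zero in probability. The sum $\sum2^{-j}\min(1,f_j)$ also tends to zero in probability, and therefore along a set of density one.
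\end{proof}

In the rest of this section and in the next, all limits are taken with $t\in\mathcal S$. We define the corrector by
\[
w_\e(x)=\max_{k\in X_\e}\min\Big\{1,\ \frac{1}{\ell-\log\ell}\log^+\frac1{\ell|x-\e k|}\Big\}.
\]
It equals $1$ in a neighbourhood of $\Gamma_\e$.

\begin{lemma}\label{upper}
If $z\in C_c^\infty(\Omega\setminus\Sigma)$, then $zw_\e\weak0$ in $H_0^1(\Omega)$ and
\[
\limsup\int_\Omega|\nabla(zw_\e)|^2dx\le\int z^2d\mu .
\]
\end{lemma}

\begin{proof}
Each function in the maximum has energy $2\pi/(\ell-\log\ell)$ and is supported in a disc of radius $1/\ell$. By Lemma \ref{holes}(a), only $O(\ell)$ of these discs meet the support of $z$. Hence $w_\e\to0$ in $L^2$ on that support. Finally, $|\nabla w_\e|^2$ is at most the sum of the squared gradients of these functions, so Lemma \ref{holes}(a) gives the bound.
\end{proof}

The lower bound comes from measures carried by $\Gamma_\e$. For $\phi\in\mathcal F$ let
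\[
m_\e=\frac{2\pi}\ell\sum_{k\in X_\e'}\phi(\e k)\,m^k_\e,\qquad m_\e^k=\frac{\sigma|_{\gamma_\e^k}}{\sigma(\gamma_\e^k)} .
\]

\begin{lemma}\label{lower}
We have $m_\e\weak\phi\mu$ in $H^{-1}(\Omega)$ and
\[
\limsup\|m_\e-\phi\mu\|_{H^{-1}}^2\le\int\phi^2d\mu .
\]
\end{lemma}

\begin{proof}
The function $G(x,y)+\frac1{2\pi}\log|x-y|$ is continuous in $\Omega\times\Omega$. By Lemma \ref{holes}(b), a disc of radius $r$ has $m_\e^k$-measure at most $Cr\ell/a_\e$. Hence $\mathcal I(m_\e^k)\le\ell/(2\pi)+C\log\ell$ for the indices that occur. The diagonal terms of $\mathcal I(m_\e)$ therefore sum to at most $\int\phi^2d\mu+o(1)$.

Since $a_\e=o(\e)$, we have $G=G(\e k,\e k')+o(1)$ on $\gamma_\e^k\times\gamma_\e^{k'}$, uniformly for $k\ne k'$. So Lemma \ref{holes}(c) gives
\[
\limsup\|m_\e\|^2_{H^{-1}}=\limsup\mathcal I(m_\e)\le\|\phi\mu\|^2_{H^{-1}}+\int\phi^2d\mu .
\]
Thus $m_\e$ is bounded in $H^{-1}$, and its weak limit is $\phi\mu$ by Lemma \ref{holes}(a). Expanding the square gives the estimate.
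\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

All competitors are nonnegative, so we may replace $\psi$ by $\psi^+$. Then $\psi$ is a competitor for every $\e$, and $u_\e$ is bounded in $H_0^1(\Omega)$.

\begin{lemma}\label{limsup}
If $v\in H_0^1(\Omega)$ and $v\ge0$, then $\limsup J(u_\e)\le J_\Gamma(v)$.
\end{lemma}

\begin{proof}
Let $g=(\psi-v)^+$ and $0\le z\in C_c^\infty(\Omega\setminus\Sigma)$. The function $v+(g-z)^++zw_\e$ is nonnegative, and near $\Gamma_\e$ it is at least $v+g\ge\psi$. By Lemma \ref{upper},
\[
\limsup J(u_\e)\le J\big(v+(g-z)^+\big)+\frac12\int z^2d\mu .
\]
Since $\Sigma$ has zero capacity, we may let $z\to g$ in $H_0^1(\Omega)$. The traces then converge in $L^2(\mu)$.
\end{proof}

\begin{lemma}\label{liminf}
If $u_\e\weak u$ along a subsequence, then $\liminf J(u_\e)\ge J_\Gamma(u)$ along it.
\end{lemma}

\begin{proof}
The constraint on $\Gamma_\e$ and Lemma \ref{lower} give
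\[
0\le\langle m_\e,u_\e-\psi\rangle=\langle m_\e-\phi\mu,u_\e-u\rangle+\int\phi\,(u-\psi)\,d\mu+o(1).
\]
Hence $\int\phi(\psi-u)\,d\mu\le\|\phi\|_{L^2(\mu)}\liminf\|\nabla(u_\e-u)\|_{L^2}$. Since $\mu(\Sigma)=0$, we may let $\phi\to(\psi-u)^+$ in $L^2(\mu)$. We obtain
\[
\liminf\|\nabla(u_\e-u)\|_{L^2}^2\ge\int((\psi-u)^+)^2d\mu .
\]
It remains to note that $J(u_\e)=J(u)+\frac12\|\nabla(u_\e-u)\|_{L^2}^2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{limsup} and \ref{liminf}, every weak limit point of $u_\e$ minimizes $J_\Gamma$ among nonnegative functions. The minimizer is unique by strict convexity, so the whole family converges. The same two lemmas give the convergence of the energies.
\end{proof}

\section{The Case of Lines and Circles}\label{sharp}

Take $f=0$, and let $\psi$ be positive on a part of $\Gamma\cap\Omega$ of positive length. Then the minimizer of \eqref{limit} is not zero, while $u_\e=0$ whenever $\Gamma_\e$ is empty. The following theorem therefore shows that the result of \cite{LSY} has no analogue for lines in the plane, even along a set of density one. It also shows that exceptional scales must be allowed in Theorem \ref{main}.

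\begin{thm}
\begin{enumerate}
\item[(a)] For almost every unit vector $\nu$, and every segment $\Gamma$ of a line $\{x\cdot\nu=c\}$ with $c\ne0$, there are $R_j\to\infty$ such that $\Gamma_\e=\emptyset$ for all $t\in[R_j,2R_j]$ outside a set of measure $o(R_j)$.
\item[(b)] If $\Gamma=\{|x|=r\}$ and $\lambda r\le1/20$, then $\Gamma_\e=\emptyset$ along a sequence $\e\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Khintchine's theorem, for almost every $\nu$ there are infinitely many $m\in\Z^2$ with
\[
|m\cdot\nu^\perp|\le\frac{\eta^2}{|m|\log|m|},\qquad \eta=(\log\log|m|)^{-1/2}.
\]
Put $R=|m|\log|m|/\eta$. Suppose that $t\in[R,2R]$ and $tx=k+\delta y$, with $x\in\Gamma$, $k\in\Z^2$ and $y\in T$. Taking the scalar product with $m$, we find that $tc\,m\cdot\nu$ lies within $C\eta$ of an integer. The set of such $t$ has measure at most $C\eta R$.

(b) Let $s_1<s_2<\cdots$ be the sums of two squares. Richards \cite{Ri} proved that $\limsup(s_{j+1}-s_j)/\log s_j\ge1/4$. Hence there are arbitrarily large $t$ for which $t^2r^2$ is at distance more than $\frac15\log t$ from every $s_j$. But $\gamma_\e^k\ne\emptyset$ implies $\big||k|^2-t^2r^2\big|\le\delta(2tr+\delta)\le3\lambda r\log t$ for large $t$.
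\end{proof}

\section{Appendix: Uniform distribution in thin annuli}

\subsection{Known results on lattices and sublevel sets}
Let $\Lambda\subset\R^4$ be a lattice of covolume one. A subspace $\Pi$ is \emph{rational} if $\Lambda\cap\Pi$ spans it, and then $\|\Pi\|$ denotes the covolume of $\Lambda\cap\Pi$. Put
\[
\alpha_d(\Lambda)=\max_{\dim\Pi=d}\|\Pi\|^{-1},\qquad \alpha_0=1,\qquad \omega=\alpha_1+\alpha_3 .
\]
We use the following classical facts \cite{Ca}. One has $\alpha_d\ge c$. The lattices with $\alpha_1\le K$ form a compact set. The lattice has a basis whose lengths are comparable to the successive minima $\lambda_1\le\dots\le\lambda_4$, and $\lambda_4\le C\alpha_3$. For rational subspaces one has \cite[Lemma 5.6]{EMM1}
\begin{equation}\label{submod}
\|\Pi\cap\Pi'\|\,\|\Pi+\Pi'\|\le\|\Pi\|\,\|\Pi'\| .
\end{equation}

Davenport's lemma \cite{Da} bounds the lattice point error of a convex set by a constant times the sum of the volumes of its proper coordinate projections. Apply it in the basis above, and use $(\lambda_1\cdots\lambda_d)^{-1}\le\alpha_d$. For convex $\mathcal K\subset B_r$ this gives
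\begin{equation}\label{dav}
\big|\#(\Lambda\cap\mathcal K)-|\mathcal K|\big|\le C\sum_{d=0}^3r^d\alpha_d(\Lambda).
\end{equation}

\begin{lemma}\label{sublevel}
Let $F,p,q$ be $C^1$ functions on an interval of bounded length. Suppose that $F'=\beta q$, where $\beta$ is continuous and $|\beta|\asymp1$.
\begin{enumerate}
\item[(a)] If $|q|\ge m$, then $|\{|F|\le s\}|\le Cs/m$. If $|q'|\ge m$, then $|\{|F|\le s\}|\le C\sqrt{s/m}$.
\item[(b)] Suppose that $|p'|\le C|q|$ and $|q'|\asymp|p|$, and that $|p|+|q|\ge m$ at some point. Then $|\{|q|\le s\}|\le Cs/m$ and $|\{|F|\le s\}|\le C\sqrt{s/m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in (a) is clear. For the second, the set $\{|q|\le\sqrt{sm}\}$ is an interval of length at most $2\sqrt{s/m}$, and the first assertion applies on either side of it.

In (b), Gronwall's inequality shows that $|p|+|q|$ is comparable to a constant $m'\ge m$. So the interval splits into boundedly many pieces, on each of which $|q|\ge cm'$ or $|q'|\ge cm'$. Now use (a).
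\end{proof}

\subsection{The lattices attached to a regular arc}
Until Section \ref{final} the arc is regular. Parametrize it by $x(\theta)$, $\theta\in I$, with $\det(x,\dot x)=1$. Then $d\theta=|x\cdot\nu|\,d\sigma$, and $\ddot x=-\kappa x$ with $\kappa$ continuous and nowhere zero. For $k\in\R^2$ write
\[
k=\rho\,x(\theta)+\tau\,\dot x(\theta),\qquad\text{so that}\qquad \dot\rho=\kappa\tau,\quad\dot\tau=-\rho .
\]
If $k=H(k)x(\theta_k)$ and $y=\theta_k-\theta$, then Taylor's formula gives
\begin{equation}\label{taylor}
\rho=H(k)\big(1+O(y^2)\big),\qquad\tau=H(k)\,y\,\big(1+O(y^2)\big).
\end{equation}

Let $\xi=(\theta_1,\theta_2)\in I^2$. An index $i\in\{1,2\}$ on $x,\kappa,\rho,\tau$ indicates evaluation at $\theta_i$ and $k_i$. The letters $N,N',M$ denote powers of two. Define a linear map of determinant $\pm1$ by
\[
g_N(\xi)(k_1,k_2)=(V_0,V_1,V_2,V_3)=\big(\rho_2/N,\ \tau_1,\ \tau_2,\ N(\rho_1-\rho_2)\big).
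\]
We write $\alpha_d(N,\xi)$ and $\omega(N,\xi)$ for the heights of $g_N(\xi)\Z^4$, and $e_0,\dots,e_3$ for the standard basis. Note that $g_{NM}=\operatorname{diag}(M^{-1},1,1,M)\,g_N$. With $D_i=N^{-1}\partial/\partial\theta_i$ we have
\begin{equation}\label{ode}
\begin{aligned}
D_1V&=(0,\ -V_0-N^{-2}V_3,\ 0,\ \kappa_1V_1),\\
D_2V&=(N^{-2}\kappa_2V_2,\ 0,\ -V_0,\ -\kappa_2V_2).
\end{aligned}
\end{equation}
Without the terms in $N^{-2}$, the right sides are $A_1V$ and $A_2V$, where $A_1A_2=A_2A_1=0$. Since $\kappa$ is continuous, as $N\to\infty$ we have
\begin{equation}\label{unip}
g_N(\xi+u/N)\,g_N(\xi)^{-1}=U_\xi(u)+o(1),\qquad U_\xi(u)=e^{u_1A_1+u_2A_2},
\end{equation}
uniformly in $\xi$ and in bounded $u\in\R^2$. The maps $U_\xi(u)$ preserve the quadratic form
\[
P_\xi(V)=2V_0V_3+\kappa_1V_1^2-\kappa_2V_2^2,
\]
which has signature $(2,2)$. A plane on which $P_\xi$ vanishes is called \emph{isotropic}. On bivectors $W=\sum_{i<j}W_{ij}\,e_i\wedge e_j$, the map $U_\xi(u)$ leaves $W_{01}$ and $W_{02}$ unchanged, and it acts on $W_{03}$ by
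\begin{equation}\label{drift}
W_{03}\mapsto W_{03}+\kappa_1W_{01}u_1-\kappa_2W_{02}u_2 .
\end{equation}

Fix $c_0>0$ so small that $\|\wedge^2U_\xi(u)\|\le1/(2c_0)$ for $|u|\le2|I|$. We call a decomposable bivector $W$ \emph{$\zeta$-null} at $\xi$ if $|P_\xi(V)|\le\zeta|V|^2$ on its plane and $|W_{01}|+|W_{02}|\ge c_0|W|$.

An \emph{$N$-square} is one of the $N^2$ equal squares into which $I^2$ is divided. For such a square $Q$, let $g_Q$ be the value of $g_N$ at its centre, and let $\langle\cdot\rangle_Q$ denote the average over $Q$. By \eqref{ode}, $g_N(\xi)g_Q^{-1}$ and its inverse are bounded for $\xi\in Q$. We only consider $N\ge N_0$, where $N_0$ is a large constant.

\begin{lemma}\label{one}
Let $Q$ be an $N$-square and let $\w\in\wedge^d\R^4$ be decomposable, with $|g_Q\w|=1$. Put $p(\xi)=|g_{NM}(\xi)\w|$ and $Z=\{\xi\in Q:p(\xi)<M^{-1/2}\}$.
\begin{enumerate}
\item[(a)] If $d=1$ or $d=3$, then $\langle p^{-4/3}\rangle_Q\le CM^{-1/3}$.
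\item[(b)] If $d=2$, then $\langle p^{-2/3}\rangle_Q\le CM^{-1/3}$ and $\langle p^{-1}\rangle_Q\le C$.
\item[(c)] Let $d=2$ and let $E$ be measurable. If both coordinate projections of $E\cap Z$ have outer measure at most $\eta/N$, then $\langle\mathbf 1_Ep^{-1}\rangle_Q\le C(\eta+M^{-1/4})$.
\item[(d)] Let $d=2$ and $\operatorname{diam}Z>\eta/N$. If $N$ and $M$ are large in terms of $\eta$ and $\zeta$, then $g_N(\xi)\w$ is $\zeta$-null at every $\xi\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the variable $u=N\xi$. The coordinates of $g_N\w$ are \emph{expanded}, \emph{neutral} or \emph{contracted}, according as they are multiplied by $M$, $1$ or $M^{-1}$ in passing to $g_{NM}\w$.

For $d=1$ the three classes are $\{V_3\}$, $\{V_1,V_2\}$, $\{V_0\}$, and \eqref{ode} holds. For $d=3$ we identify $\wedge^3\R^4$ with the dual space. The classes are $\{V_0^*\}$, $\{V_1^*,V_2^*\}$, $\{V_3^*\}$, and
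\[
D_iV_0^*=V_i^*,\quad D_1V_1^*=-\kappa_1V_3^*,\quad D_1V_2^*=0,\quad D_2V_2^*=\kappa_2V_3^*+O(N^{-2}).
\]
For $d=2$ the classes are $\{W_{13},W_{23}\}$, $\{W_{03},W_{12}\}$, $\{W_{01},W_{02}\}$, and
\begin{gather*}
D_1W_{13}=D_2W_{23}=-W_{03},\qquad D_1W_{23}=-\kappa_1W_{12},\\
D_1W_{03}=\kappa_1W_{01},\qquad D_2W_{03}=-\kappa_2W_{02}+O(N^{-2}).
\end{gather*}

Divide $Q$ into boundedly many squares, on each of which some coordinate has modulus at least $c$. If that coordinate is expanded, then $p\ge cM$. If it is neutral, then some expanded coordinate $F$ has $|D_iF|\ge c$, and $p\ge c(1+M|F|)$. In both cases $\int p^{-s}du\le CM^{-2/3}$ for $s\in\{\frac23,1,\frac43\}$.

Suppose that the coordinate is contracted, so that $p\ge c/M$. The formulas above provide a direction $i$, an expanded coordinate $F$ and a neutral coordinate $q$, with $D_iF=\beta q$, $|\beta|\asymp1$ and $|D_iq|\ge c$. Since $p\ge M|F|$, Lemma \ref{sublevel}(a) shows that, on each line in direction $i$,
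\begin{equation}\label{line}
|\{p\le y\}|\le C\sqrt{y/M}.
\end{equation}
Summation over dyadic $y\ge c/M$ gives $\int p^{-s}du_i\le CM^{s-1}$ for $s>1/2$. This proves (b). Summation over $y\ge M^{-1/2}$ shows that the complement of $Z$ contributes at most $CM^{-1/4}$ to $\int p^{-1}du_i$. The lines that meet $E\cap Z$ have measure at most $\eta$, and each contributes $O(1)$. This proves (c).

For $d=1,3$ we may take $i=1$. The coordinate $V_2$, or $V_2^*$, depends only on $u_2$ and has derivative of modulus at least $c$. So $\{p\le y\}$ has area at most $C\min(1,y)\sqrt{y/M}$, and (a) follows by summation.

To prove (d), take a sequence with $N,M\to\infty$ and $\eta$ fixed. At points of $Z$ the neutral and expanded coordinates of $g_N\w$ tend to zero. Pass to a subsequence and use \eqref{unip} at two points of $Z$ more than $\eta/N$ apart. We obtain a limit $W\ne0$ and a vector $u\ne0$ such that both $W$ and $U_\xi(u)W$ have the form $e_0\wedge(W_{01}e_1+W_{02}e_2)$.

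The plane of $W$ then contains $e_0$ and $U_\xi(-u)e_0$, which are independent zeros of $P_\xi$. It lies in $\{V_3=0\}$, the $P_\xi$-orthogonal complement of $e_0$. So it is isotropic. At other points of $Q$ the limits are $U_\xi(u')W$ with $|u'|\le2|I|$. They are isotropic and satisfy the second condition in the definition with $2c_0$ in place of $c_0$. This proves (d).
\end{proof}

Fix $d$. For each $N$-square $Q$, choose a primitive decomposable $\w_Q\in\wedge^d\Z^4$ that minimizes $|g_Q\w|$. We write $\alpha_d(Q)$ and $\omega(Q)$ for the heights of $g_Q\Z^4$. Call $Q$ \emph{new} if $N=N_0$, or if $\w_Q\ne\pm\w_{Q'}$, where $Q'$ is the $N/2$-square containing $Q$.

In the second case, two different subspaces have covolume at most $C/\alpha_d(Q)$. So \eqref{submod} shows that on every new square
\begin{equation}\label{switch}
\alpha_d(Q)\le C\alpha_2(Q)^{1/2}\quad(d=1,3),\qquad\alpha_2(Q)\le C\omega(Q)\quad(d=2).
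\end{equation}
Following the squares that contain $\xi$ back to the last new one, we get
\begin{equation}\label{renew}
\alpha_d(N,\xi)^s\le C\sum_{N_0\le N'\le N}\ \sum_{\text{new }N'\text{-squares }Q}\mathbf 1_Q(\xi)\,|g_N(\xi)\w_Q|^{-s}.
\end{equation}

\begin{lemma}\label{heights}
We have $\int_{I^2}\omega(N,\xi)^{4/3}d\xi\le C$ and $\int_{I^2}\alpha_2(N,\xi)\,d\xi\le C\log N$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the maxima over $N'\le N$ of $\int\omega(N',\cdot)^{4/3}$ and of $\int\alpha_2(N',\cdot)^{2/3}$. Integrate \eqref{renew}, and use Lemma \ref{one}(a),(b) and \eqref{switch}. The factors $(N'/N)^{1/3}$ are summable, so
\[
X\le CY,\qquad Y\le C\max_{N'\le N}\int\omega(N',\cdot)^{2/3}\le CX^{1/2}.
\]
Thus $X\le C$. For $d=2$ and $s=1$, each new square contributes at most $C\omega(Q)|Q|$ to the integral of \eqref{renew}. So each of the $O(\log N)$ levels $N'$ contributes $O(1)$.
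\end{proof}

\subsection{Null planes and rational conics}
Let $I_*$ be the union of all sets $\{\theta:\Phi(x(\theta))=c\}$ of positive measure, where $\Phi$ is a nonzero integral binary quadratic form and $c\in\R$. This is a countable union. Put $I_0=I\setminus I_*$. We shall improve Lemma \ref{heights} on $I_0^2$.

For a symmetric bilinear form $B$ on $\R^4$, put $B_{ij}(N,\xi)=B(b_i,b_j)$, where $b_i=g_N(\xi)^{-1}e_i$. Explicitly,
\[
b_0=N(x_1,x_2),\quad b_1=(\dot x_1,0),\quad b_2=(0,\dot x_2),\quad b_3=N^{-1}(x_1,0).
\]
Each entry is proportional to a power of $N$, whose exponent we call its \emph{weight}. The entries of negative weight are $B_{13},B_{23},B_{33}$. Those of positive weight are $B_{01},B_{02},B_{00}$. In the matrix of $P_\xi$ all six of these positions are zero.

Let $\mathcal G_N(K,\zeta)$ be the set of $\xi$ for which some nondegenerate $B$ with integer coefficients has all entries at most $K$, and all entries of nonzero weight at most $\zeta$, in absolute value.

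\begin{lemma}\label{quadric}
For $K\ge4$ and $\zeta<1$,
\[
\limsup_{N\to\infty}|\mathcal G_N(K,\zeta)\setminus I_*^2|\le C_K\zeta^{1/200}.
\]
\end{lemma}

\begin{proof}
Fix $N_1\ge N_0$ with $N_1^2\ge2K$. Let $B$ belong to $\xi\in\mathcal G_N(K,\zeta)$, and let $n(N')$ be the largest modulus of an entry of negative weight at $(N',\xi)$. Write $B^\times(y,z)=B((y,0),(0,z))$ for the mixed part of $B$.

\emph{Case 1: $n(N_1)\le1$.} All entries at level $N_1$ are at most $K$, so $B$ lies in a finite set that is independent of $N$ and $\xi$. The $C^2$ function
\[
\Theta(\xi)=B\big((x_1,x_2),(x_1,x_2)\big)=\Phi_1(x_1)+2B^\times(x_1,x_2)+\Phi_2(x_2)
\]
satisfies $|\Theta(\xi)|\le N^{-2}$. So this case contributes $o(1)$, provided that $\{\Theta=0\}\setminus I_*^2$ is a null set.

The derivative $\partial_1\partial_2\Theta=2B^\times(\dot x_1,\dot x_2)$ vanishes almost everywhere on $\{\Theta=0\}$. If $B^\times\ne0$, it vanishes only on a null set, because the direction of $\dot x$ is strictly monotone. If $B^\times=0$, then $\Phi_1$ and $\Phi_2$ are nonzero integral forms. Each level set of $\Phi_i(x(\theta))$ meets $I_0$ in a null set, and Fubini's theorem applies.

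\emph{Case 2: $n(N_1)>1$.} Let $N'$ be the largest level with $n(N')>1$, and put $M=N/N'$. Then $n(N')\le4$ and $M\ge\zeta^{-1/2}$. From now on the entries, and the operators $D_i$, are taken at level $N'$. At $\xi$ all entries are at most $K$, and
\begin{equation}\label{small}
|B_{01}|,\ |B_{02}|\le1/M .
\end{equation}
Let $Q$ be the $N'$-square containing $\xi$. We claim that, for this $B$, the subset of $Q$ on which \eqref{small} holds has measure at most $CM^{-1/3}|Q|$. Put
\[
c_{00}=\frac{B^\times(x_1,x_2)}{N'^2},\quad c_{10}=\frac{B^\times(\dot x_1,x_2)}{N'},\quad c_{01}=\frac{B^\times(x_1,\dot x_2)}{N'},\quad c_{11}=B^\times(\dot x_1,\dot x_2).
\]
Then
\[
c_{00}=-B_{33}+N'^{-2}B_{03},\qquad c_{10}=-B_{13}+N'^{-2}B_{01},\qquad c_{01}=B_{23}.
\]
So one of these three numbers has modulus at least $1/2$ at $\xi$. Suppose that it is $c_{00}$ or $c_{10}$. We have
\begin{gather*}
D_1c_{00}=N'^{-2}c_{10},\qquad D_1c_{10}=-\kappa_1c_{00},\\
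D_2c_{10}=N'^{-2}c_{11},\qquad D_2c_{11}=-\kappa_2c_{10},\qquad D_2B_{01}=c_{11}.
\end{gather*}
Apply Lemma \ref{sublevel}(b) on the horizontal segment through $\xi$. It gives $|c_{10}|\ge M^{-1/3}$ outside a proportion $CM^{-1/3}$ of the segment. Apply it again on the vertical segments through the remaining points. On each of them, $|B_{01}|\le1/M$ holds on a proportion at most $CM^{-1/3}$. If the large number is $c_{01}$, exchange the two directions and use $B_{02}$. This proves the claim.

It remains to count the forms $B$ that arise in a given $Q$. The lattice $g_Q\Z^4$ has a basis of vectors of length at most $C\alpha_3(Q)$. In the corresponding basis of $\Z^4$, the ten coefficients of $B$ are integers of size at most $CK\alpha_3(Q)^2$. So if $\alpha_3(Q)\le M^{1/100}$, there are at most $C_KM^{1/5}$ forms. The other squares have total area at most $CM^{-1/100}$, by Lemma \ref{heights}. Case 2 therefore occupies a set of measure at most
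\[
C_K\sum_{M\ge\zeta^{-1/2}}\big(M^{1/5-1/3}+M^{-1/100}\big)\le C_K\zeta^{1/200}.\qedhere
\]
\end{proof}

Let $\mathcal N_N(K,\zeta)$ be the set of $\xi$ such that $\alpha_1(N,\xi)\le K$ and, for some decomposable $\w\in\wedge^2\Z^4$, the bivector $g_N(\xi)\w$ is $\zeta$-null and has norm in $[K^{-1},K]$.

\begin{lemma}\label{null}
For fixed $K$, $|\mathcal N_N(K,\zeta)\setminus I_*^2|\to0$ as $N\to\infty$ and $\zeta\to0$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence, these sets $E_N$ have measure at least $2m|I|^2$ with $m>0$. Let $A$ be a large power of two, to be chosen in terms of $m$ and $K$. Let $E'_N$ be the part of $E_N$ lying in those $N/A$-squares in which $E_N$ has density at least $m$. Then $|E_N'|\ge m|I|^2$.

Take any points $\xi_N\in E_N'$. There are $\gamma_N\in GL_4(\Z)$ such that $g_N(\xi_N)\gamma_N$ stays in a compact set depending only on $K$. Along a subsequence, $g_N(\xi_N)\gamma_N\to g$ and $\xi_N\to\xi$. The sets
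\[
\{u\in[-A|I|,A|I|]^2:\xi_N+u/N\in E_N\}
\]
have measure at least $mA^2|I|^2$. So does the set of points $u$ that belong to infinitely many of them.

Consider such a point $u$. The corresponding integral bivectors $\gamma_N^{-1}\w$ are bounded, so one of them, $\w_u$, occurs infinitely often. By \eqref{unip}, $W=U_\xi(u)g\w_u$ is isotropic for $P_\xi$, with $|W|\le K$ and $|W_{01}|+|W_{02}|\ge c_0/K$. Hence $g\w_u$ is isotropic too. By \eqref{drift}, the points $u$ that give one and the same plane lie in a strip of width $C_K$. So, if $A$ is large, we find five different rational planes that are isotropic for $P_\xi\circ g$. Their covolumes are bounded in terms of $A$ and $K$.

The isotropic planes are the lines of a ruled projective quadric. Three of the five lie in one ruling, so they are pairwise skew. A quadric through three skew lines is unique, and it is defined over $\mathbb Q$ if the lines are. So $P_\xi\circ g$ is proportional to the quadratic form of a nondegenerate integral $B^0$, taken from a finite list that depends only on $A$ and $K$.

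Now let $B=B^0(\gamma_N^{-1}\cdot,\gamma_N^{-1}\cdot)$. The matrix $B_{ij}(N,\xi_N)$ converges to a multiple of the matrix of $P_\xi$, and this multiple is bounded in terms of $A$ and $K$. The points $\xi_N$ were arbitrary. Hence there is $K'$ such that, for each $\zeta'>0$, we have $E_N'\subset\mathcal G_N(K',\zeta')$ for all large $N$ in the sequence. This contradicts Lemma \ref{quadric}.
\end{proof}

\begin{lemma}\label{littleo}
We have $\int_{I_0^2}\alpha_2(N,\xi)\,d\xi=o(\log N)$.
\end{lemma}

\begin{proof}
Fix $K$, $\eta$ and $\zeta$. Integrate \eqref{renew} over $I_0^2$, with $d=2$ and $s=1$. Each level contributes $O(1)$, so we need only consider levels for which $N'$ and $M=N/N'$ are large. We sort the new $N'$-squares into three classes.

The squares with $\omega(Q)>K$ contribute at most $CK^{-1/3}$, by Lemma \ref{heights}.

Next take the squares in which $I_*^2$ has density at least $1-\eta$, and those for which the set $Z$ of Lemma \ref{one} has diameter at most $\eta/N'$. In either case Lemma \ref{one}(c) applies with $E=I_0^2$. These squares contribute at most $C(\eta+M^{-1/4})$.

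By Lemma \ref{one}(d) and \eqref{switch}, each remaining square is contained in $\mathcal N_{N'}(CK,\zeta)$. At least a proportion $\eta$ of it lies outside $I_*^2$. These squares contribute at most $CK\eta^{-1}|\mathcal N_{N'}(CK,\zeta)\setminus I_*^2|$.

Sum over the levels and divide by $\log N$. Let $N\to\infty$, and then $\zeta\to0$, using Lemma \ref{null}. The upper limit is at most $C(K^{-1/3}+\eta)$, which is arbitrarily small.
\end{proof}

\subsection{Application to pairs of lattice points}

\begin{proof}[Proof of Theorem \ref{pairs}]
Choose $N\asymp R/\sqrt L$, and let $v=(k_1,k_2)$ be one of the pairs. By \eqref{taylor}, $|g_N(\xi)v|\le C\sqrt L$ whenever $\xi$ lies within $1/N$ of $(\theta_{k_1},\theta_{k_2})$. So the number of pairs is at most
\begin{equation}\label{count}
CN^2\int_{I^2}\#\{v\in\Z^4:|g_N(\xi)v|\le C\sqrt L\}\,d\xi .
\end{equation}
By \eqref{dav}, the integrand is at most $C(L^2\omega+L\alpha_2)$. Now apply Lemma \ref{heights}, and also Lemma \ref{littleo} if $I_0=I$.
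\end{proof}

\begin{lemma}\label{close}
Fix $A>0$ and $0<r<1$. Then
\[
\sum\log\frac{2R}{|k_1-k_2|}\le\big(C_Ar^{1/5}+o(1)\big)R^2\log R,
\]
where the sum is over lattice points with $R/2\le H(k_i)\le3R$, $0<|k_1-k_2|\le rR$ and $|H(k_1)-H(k_2)|\le A\log R/R$.
\end{lemma}

\begin{proof}
Let $L=\log R$ and $N\asymp R/\sqrt L$. For $L^{-8}\le\Delta\le1$, let $\mathcal P(\Delta)$ be the number of these pairs with $|k_1-k_2|\le\Delta R$. It is bounded by \eqref{count}, with two changes. The integral is restricted to the set $E=\{|\theta_1-\theta_2|\le C\Delta\}$. Also, we omit the vectors in the diagonal plane $\mathcal D=\{k_1=k_2\}$.

Suppose that $\mathcal D$ is the minimizing plane chosen for the $N$-square containing $\xi$. If some $v\notin\mathcal D$ is counted, then $\mathcal D+\R v$ has covolume at most $C\sqrt L/\alpha_2$. In that case $\alpha_2\le C\sqrt L\,\alpha_3$. So at such $\xi$ the integrand is at most $CL^2\omega$. At all other $\xi$, \eqref{renew} holds without the squares whose plane is $\mathcal D$. By H\"older's inequality, $\int_E\omega\le C\Delta^{1/4}$. Hence
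\[
\mathcal P(\Delta)\le CR^2\Big(L\Delta^{1/4}+\sum_{N'\le N}Y_{N'}\Big),\qquad Y_{N'}=\sum_Q\int_{Q\cap E}|g_N(\xi)\w_Q|^{-1}d\xi,
\]
where $Q$ runs over the new $N'$-squares whose plane is not $\mathcal D$. The squares that meet $E$ have total area $O(\Delta+1/N')$. So Lemma \ref{one}(b), \eqref{switch} and H\"older's inequality give $Y_{N'}\le C(\Delta+1/N')^{1/4}$.

For fixed $N'$ we also have $Y_{N'}\to0$ as $\Delta\to0$ and $N\to\infty$. To see this, fix $Q$. A limit point of the sets $E\cap Z$ is a point $(\theta,\theta)$ at which $g_{N'}\w_Q$ has only contracted coordinates. The plane of $\w_Q$ then contains $(x(\theta),x(\theta))$. Since that plane is not $\mathcal D$, there is at most one such $\theta$, and Lemma \ref{one}(c) applies.

We conclude that $\mathcal P(\Delta)\le CR^2(L\Delta^{1/4}+y)$, where $y$ is bounded and tends to zero as $\Delta\to0$ and $R\to\infty$. In particular $\mathcal P(L^{-8})=o(R^2)$. Summing over dyadic $\Delta$ between $L^{-8}$ and $r$, we bound the sum in the lemma by
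\[
C\mathcal P(L^{-8})\log R+CR^2\big(Lr^{1/5}+(\log L)^2\big).\qedhere
\]
\end{proof}

\subsection{Arcs of rational conics}
On a conic the logarithm in Theorem \ref{pairs} can really occur. The next proof shows that it is produced by a small proportion of the lattice points.

\begin{lemma}\label{conic}
Theorem \ref{lln} holds for a polar arc of $\{\Phi=c_1\}$, where $\Phi$ is a nondegenerate integral binary quadratic form and $c_1>0$.
\end{lemma}

\begin{proof}
Put $L=Rh$. For $\Psi\in L^1(\R)$ write $\Psi_L(s)=L^{-1}\Psi(s/L)$. We shall prove that, for $\phi\in C_c^\infty(\R^2)$,
\begin{equation}\label{smooth}
\int_{|s|\le CR^2}\Big|\sum_k\phi\Big(\frac kR\Big)\Psi_L(s-\Phi(k))-\int\phi\Big(\frac yR\Big)\Psi_L(s-\Phi(y))\,dy\Big|\,ds=o(R^2).
\end{equation}
This implies the lemma. Indeed, with $s=c_1t^2$ the annulus is given by $s<\Phi\le s+c_1(2th+h^2)$. Cut $[R,2R]$ into many equal parts, so that on each of them the length of this interval is nearly a constant multiple of $L$. Then bound the count from above and below, taking for $\Psi$ the indicator of an interval, and for $\phi$ smooth majorants and minorants of the truncated cone.

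Both terms in \eqref{smooth} have $L^1$ norm at most $CR^2\|\Psi\|_{L^1}$. So we may assume that $\hat\Psi\in C_c^\infty(\R)$.

\emph{Step 1: the weight.} Let $q$ be a product of distinct odd primes modulo which the discriminant of $\Phi$ is a nonzero square. By Dirichlet's theorem, $Y=\sum_{p\mid q}1/p$ can be made arbitrarily large. For $p\mid q$ the form $\Phi$ is equivalent to $y_1y_2$ over $\Z_p$. So the image under $\Phi$ of Haar measure on $\prod_{p\mid q}\Z_p^2$ has the density
\[
\varrho=\prod_{p\mid q}\varrho_p,\qquad\varrho_p(n)=(1-1/p)(v_p(n)+1),
\]
where $v_p$ is the $p$-adic valuation. Let $j(n)$ be the number of primes dividing both $n$ and $q$. Let $\chi$ be the indicator of $\{j\le3Y\}$, which has period $q$.

Under $\varrho\,dn$ the events $p\mid n$ are independent and have probability at most $2/p$. Chebyshev's inequality gives $\int(1-\chi)\varrho\le2/Y$. Also,
\[
\int\varrho_p^2\,\Big(\frac34\Big)^{\mathbf 1_{p\mid n}}dn=\Big(1-\frac1p\Big)^3\Big(1+\frac34\sum_{v\ge1}\frac{(v+1)^2}{p^v}\Big)=1+O(p^{-2}),
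\]
and so $\int\chi\varrho^2\le C(4/3)^{3Y}$. Since $(4/3)^3<e$, for any $\eta>0$ we can fix $q$ with
\begin{equation}\label{weight}
\int(1-\chi)\varrho\le\eta,\qquad\prod_{p\mid q}\Big(1-\frac1p\Big)\int\chi\varrho^2\le\eta .
\end{equation}
For rational $\gamma$, let $\mathfrak S(\gamma)$ be the mean over $\Z^2$ of $\chi(\Phi(k))e(\gamma\Phi(k))$. In \eqref{smooth}, insert the factor $\chi(\Phi(k))$ in the sum and the factor $\mathfrak S(0)$ in the inner integral. This changes the left side by at most $(C\eta+o(1))R^2$. By Plancherel's theorem and the Cauchy--Schwarz inequality, it now suffices to prove, for fixed $A$, that
\begin{equation}\label{L2}
\int_{|\alpha|\le A/L}|S(\alpha)-\mathfrak S(0)S_0(\alpha)|^2d\alpha\le(C\eta+o(1))R^2,
\end{equation}
with $C$ independent of $q$. Here
\[
S(\alpha)=\sum_k\phi(k/R)\chi(\Phi(k))e(\alpha\Phi(k)),\qquad S_0(\alpha)=\int\phi(y/R)e(\alpha\Phi(y))\,dy .
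\]

\emph{Step 2: Poisson summation.} Write $\alpha=a/r+\beta$, with $(a,r)=1$, $r\le R$ and $|\beta|\le1/(rR)$. We take $a=0$ when $|\alpha|\le1/R$. Poisson summation modulo $rq$ gives
\[
S(\alpha)=\sum_{m\in\Z^2}\mathfrak S_m\int\phi(y/R)\,e\Big(\beta\Phi(y)-\frac{m\cdot y}{rq}\Big)dy ,
\]
where $\mathfrak S_m$ is the mean of $\chi(\Phi(k))e(a\Phi(k)/r+m\cdot k/(rq))$. Expand $\chi$ in additive characters. The usual bound for quadratic Gauss sums in two variables then gives $|\mathfrak S_m|\le C_q/r$.

Let $m\ne0$. If $|m|/(rq)\ge CR|\beta|$, integration by parts bounds the integral by $C_qR^2(r/(R|m|))^3$. There are $O_q(1)$ other values of $m$. They occur only if $|\beta|\ge c_q/(rR)$, and then stationary phase bounds the integral by $C/|\beta|\le C_qrR$. Therefore
\[
S(\alpha)=\mathfrak S(a/r)S_0(\beta)+O_q(R).
\]
Moreover $|S_0(\beta)|\le CR^2/(1+R^2|\beta|)$. Put $z=(A+1)/L$, and recall that $L\le R$. The left side of \eqref{L2} is at most
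\begin{equation}\label{series}
\frac{C_qR^2}L+CR^2\sum_{r\le R}\ \sum_{\substack{0<|a|\le zr\\(a,r)=1}}|\mathfrak S(a/r)|^2 .
\end{equation}

\emph{Step 3: the singular series.} Write $r=r_1r_2$, where $r_1$ divides a power of $q$ and $(r_2,q)=1$. Define $a_1$ by $a\equiv a_1r_2\pmod{r_1}$. The Chinese remainder theorem and the Gauss sum bound give $|\mathfrak S(a/r)|\le C|\mathfrak S(a_1/r_1)|/r_2$. For given $a_1,r_1,r_2$ there are at most $2zr_2+1$ values of $a$, and there are none unless $r_2\ge1/(zr_1)$. So the double sum in \eqref{series} is at most
\[
C\sum_{a_1/r_1\bmod1}|\mathfrak S(a_1/r_1)|^2\Bigg(z\sum_{\substack{r_2\le R\\(r_2,q)=1}}\frac1{r_2}+\sum_{r_2\ge1/(zr_1)}\frac1{r_2^2}\Bigg).
\]
By Parseval's identity on $\prod_{p\mid q}\Z_p$, we have $\sum|\mathfrak S(a_1/r_1)|^2=\int\chi\varrho^2$. Since $z\to0$, the second term contributes $o(1)$ by dominated convergence. The first inner sum equals $\prod_{p\mid q}(1-1/p)\log R+O_q(1)$. Since $z\log R\le C$, the first term contributes at most $C\eta+o(1)$, by \eqref{weight}. This proves \eqref{L2}.
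\end{proof}

\subsection{Application to annuli}\label{final}
We first show how to pass from curved arcs to regular ones.

\begin{lemma}\label{lusin}
Let $\Gamma$ be a curved polar arc with gauge $H$, and let $\eta>0$. There is a finite union $\tilde\Gamma$ of regular arcs, lying over disjoint subintervals of the angles of $\Gamma$, with gauge $\tilde H$. There is also a compact set $E\subset\Gamma\cap\tilde\Gamma$, containing no endpoints, such that the following hold.
\begin{enumerate}
\item[(a)] The curves are tangent along $E$, and $\Gamma\setminus E$ and $\tilde\Gamma\setminus E$ have length at most $C\eta$.
\item[(b)] Call $k\in\Z^2$ \emph{good} if $B_1(k)$ meets the cone over $E$. For good $k$ we have $\sup_{B_1(k)}|H-\tilde H|=o(1/|k|)$ as $|k|\to\infty$.
\item[(c)] Among the lattice points in $B_R$ within distance $1$ of the cone over $\Gamma$, at most $C\eta R^2+O(R)$ are not good.
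\end{enumerate}
The constant $C$ and the Lipschitz constants of the regular arcs are independent of $\eta$.
\end{lemma}

\begin{proof}
We use a theorem of Marcinkiewicz \cite[Ch.~XI, \S4]{Zy}: a function that has a second order Taylor expansion at almost every point agrees with a $C^2$ function outside a set of arbitrarily small measure. Let $\tilde r$ be such a function for $r$. The two expansions agree at almost every point of $\{r=\tilde r\}$. By Egorov's theorem there is a compact set of interior angles, with complement of measure less than $\eta$, on which the curvature is not zero and $(r-\tilde r)(\varphi+y)=o(y^2)$ uniformly.

Let $E$ be the part of $\Gamma$ over this set. Cover the set by the interiors of finitely many disjoint closed intervals. We choose them so close to the set that, on them, $\tilde r\asymp1$, $|\tilde r'|\le\operatorname{Lip}(r)+1$, and the polar graph of $\tilde r$ has nonzero curvature. This defines $\tilde\Gamma$ and gives (a). The formula $H(z)=|z|/r(\arg z)$ gives (b). For (c), note that the discs $B_{1/2}(k)$ are disjoint. Apart from $O(R)$ exceptions, those with $k$ not good lie in the cone over $\Gamma\setminus E$.
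\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
Put $L=Rh$. A given lattice point lies in $\mathcal A(t,h)$ with probability at most $h/R$. So replacing $H$ by the gauge $\tilde H$ of Lemma \ref{lusin} changes the count and the area by at most $(C\eta+o(1))L$ in the mean. We may therefore assume that the arc is regular.

\emph{Step 1: tangent parallelograms.} Fix $0<\eta<1$, put $b=\eta\sqrt L$, and define
\[
n_\theta(t)=\frac1{2bh}\,\#\{k\in\Z^2:t<\rho\le t+h,\ |\tau|\le b\},
\]
where $\rho,\tau$ are the coordinates of $k$ at $\theta$. By counting lattice points in a parallelogram with sides of order $R$ and $b$, we find that, uniformly in $\theta$,
\begin{equation}\label{first}
\E\,n_\theta=1+o(1).
\end{equation}
For an interval $I'\subset I$, let $\mathcal A'(t,h)$ be the part of the annulus over $I'$. We claim that
\begin{equation}\label{compare}
\E\Big|\frac{\#(\Z^2\cap\mathcal A'(t,h))}{th}-\int_{I'}n_\theta\,d\theta\Big|\le C\eta^2|I'|+o(1).
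\end{equation}
Both terms are sums over lattice points, and each point contributes $O(R^{-2})$ in the mean. So we may ignore the $O(Rb)$ points within $Cb$ of the edges of the cone. There remain $O(R^2|I'|)$ points. For each of them, by \eqref{taylor}, the set $\{\theta\in I':|\tau|\le b\}$ has measure $(2+o(1))b/H(k)$. On this set $|\rho-H(k)|\le Cb^2/R=C\eta^2h$. Hence the two contributions of the point differ by at most $(C\eta^2+o(1))R^{-2}$ in the mean. This proves \eqref{compare}.

\emph{Step 2: the set $I_0$.} We have $\E\,n_{\theta_1}n_{\theta_2}=(4b^2h^2R)^{-1}\sum_{v\in\Z^4}F(v)$, where
\[
F=\mathbf 1_{\{|\tau_1|,|\tau_2|\le b\}}\big(\min(2R,\rho_1,\rho_2)-\max(R,\rho_1-h,\rho_2-h)\big)^+ .
\]
Here $0\le F\le h$ and $\int_{\R^4}F=4b^2h^2R$. The sets $\{F>y\}$, $y\ge0$, are convex. If $N\asymp R/\sqrt L$, then $g_N(\xi)$ maps them into a ball of radius $C\sqrt L$. Apply \eqref{dav} to these sets and integrate in $y$. Since $b^2hR=\eta^2L^2$, we obtain
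\[
|\E\,n_{\theta_1}n_{\theta_2}-1|\le C\eta^{-2}\big(L^{-1/2}\omega(N,\xi)+L^{-1}\alpha_2(N,\xi)\big).
\]
Integrate over $I_0^2$ and recall that $L\ge c\log R$. By \eqref{first} and Lemmas \ref{heights} and \ref{littleo},
\begin{equation}\label{generic}
\E\Big|\int_{I_0}(n_\theta-1)\,d\theta\Big|^2\to0 .
\end{equation}

\emph{Step 3: the set $I_*$.} A regular arc meets each line in a finite set. So the forms in the definition of $I_*$ are nondegenerate, and their levels are not zero. We can therefore write $I_*$ as a disjoint union of measurable sets $I_1,I_2,\dots$, where each $x(I_j)$ lies on an arc as in Lemma \ref{conic}.

On that conic arc, Lemma \ref{conic} and \eqref{compare} give
\[
\limsup\E\Big|\int_{I'}(n_\theta-1)\,d\theta\Big|\le C_j\eta^2|I'|
\]
for every interval $I'$. By \eqref{first} and approximation, the same holds for every measurable $I'$. At almost every point of $x(I_j)$, our arc and the conic arc have the same tangent. Hence they have the same vector $\dot x$ and the same function $n_\theta$ there. They also carry the same measure $d\theta=r^2d\varphi$ on this set. Thus
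\begin{equation}\label{special}
\limsup\E\Big|\int_{I_j}(n_\theta-1)\,d\theta\Big|\le C_j\eta^2 .
\end{equation}

Finally, $|\mathcal A(t,h)|=(1+o(1))\,th\,|I|$. Use \eqref{compare} on $I$, \eqref{generic} on $I_0$, \eqref{special} for $j\le j_0$, and \eqref{first} for $j>j_0$. We get
\[
\limsup_{R\to\infty}\frac1L\,\E\Big|\#(\Z^2\cap\mathcal A(t,h))-|\mathcal A(t,h)|\Big|\le C_{j_0}\eta^2+C\sum_{j>j_0}|I_j| .
\]
Let $\eta\to0$, and then $j_0\to\infty$.
\end{proof}

\end{document}
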